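\documentclass[12pt,letterpaper]{amsart}

\usepackage{amsfonts,amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title[Measure rigidity without entropy]{A proof without entropy of measure rigidity for semigroups of polynomial growth on $\T$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

\noindent
Furstenberg \cite{F} showed in 1967 that the circle $\T=\R/\Z$ has no infinite proper closed subset which is preserved by both doubling and tripling. Write $T_q(x)=qx \bmod 1$ for $q\in\N$, and let $\lambda$ be Lebesgue measure on $\T$. The corresponding question about measures is the following.
\vspace{2mm}

\noindent
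\textbf{Problem} (Furstenberg): \textit{Is $\lambda$ the only nonatomic Borel probability measure on $\T$ preserved by $T_2$ and $T_3$?}
\vspace{2mm}

\noindent
Rudolph \cite{R} and Johnson \cite{J} settled the ergodic case of positive entropy.

\begin{theorem}[Rudolph, Johnson]\label{RJ}
Suppose that a multiplicative semigroup $\Sigma\subset\N$ does not consist of powers of one integer. Then $\lambda$ is the only ergodic $\Sigma$-invariant Borel probability measure on $\T$ for which some $T_q$, $q\in\Sigma$, has positive entropy.
\end{theorem}

\noindent
Here ergodic means that a Borel set $Y$ with $T_q^{-1}Y=Y$ for all $q\in\Sigma$ has measure $0$ or $1$. Einsiedler and Fish \cite{EF} removed the entropy hypothesis for semigroups of polynomial growth.

\begin{theorem}[Einsiedler, Fish]\label{main}
Suppose that a multiplicative semigroup $\Sigma\subset\N$ satisfies
\begin{equation}\label{growth}
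\liminf_{M\to\infty}\frac{\#(\Sigma\cap[1,M])}{M^{\alpha}}>0
\end{equation}
for some $\alpha>0$. Then every ergodic $\Sigma$-invariant Borel probability measure $\mu\neq\lambda$ on $\T$ has finite support.
\end{theorem}

Their proof treats zero entropy by the non-ergodic Shannon--McMillan--Breiman theorem and an iterated rational approximation, and it quotes Theorem \ref{RJ} for positive entropy. Theorem \ref{RJ} has since received other proofs, among them those of Bourgain, Lindenstrauss, Michel and Venkatesh \cite{BLMV}, of Hochman \cite{Hoc} (through Host's equidistribution theorem), and of Burton and Juschenko \cite{BJ}. Any of these can be substituted, but the argument then still passes through entropy theory twice, once in each case.

We give a direct proof of Theorem \ref{main}, complete in three short lemmas. It uses no entropy, no conditional measures or ergodic decomposition, and no rigidity theorem. Apart from basic Fourier series and measure theory, it needs only Dirichlet's approximation theorem and Birkhoff's ergodic theorem.

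The idea is as follows. Given a test function $\varphi\geq0$ of mean one, we form an average $g$ of finitely many functions $\varphi\circ T_s$, $s\in\Sigma$. By orthogonality, the points along whose orbit $g$ is usually small can be covered by very few short intervals. By \eqref{growth}, a nonatomic invariant measure $\mu$ cannot live on so few intervals. This bounds $\int\varphi\,d\mu=\int g\,d\mu$ from below, independently of $\varphi$. Hence $\mu$ dominates a multiple of $\lambda$, which can be subtracted.

Several of the ideas are borrowed. Lemma \ref{light} rests on the observation in \cite{EF} that a heavy interval cannot have many disjoint images under $\Sigma$. Our change is to start from a good rational approximation instead of deriving one, which removes the iteration. Lemmas \ref{few} and \ref{dom} take the place of Theorem \ref{RJ}, and the closest earlier work is \cite{BLMV} and \cite{BJ}, where dilates of a measure are bounded below by its normalized entropy times $\lambda$. Mean-square estimates over a family of multipliers were used in this subject by Host \cite{Hos}, and for real dilations by Hochman \cite{Hoc}. The use of ratios close to $1$ goes back to \cite{F}; compare also the progression-shadowing of \cite{BJ}. The passage from a mean-square bound to a count by way of the derivative is as in Gallagher's proof of the large sieve \cite{G}. What we add is a way of joining these ideas by a standard covering count, so that entropy is never needed.

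\section{Main ingredients}

We quote two textbook results; see \cite[Chapter XI]{HW} and \cite[Chapter 2]{EW}.

\begin{theorem}[Dirichlet]\label{dirichlet}
If $x$ is irrational, there are reduced fractions $a/b$ with $b$ arbitrarily large and $|x-a/b|<b^{-2}$.
\end{theorem}

\begin{theorem}[Birkhoff]\label{birkhoff}
If $T$ preserves a probability measure $\mu$ and $g\in L^1(\mu)$, then $\frac1n\sum_{j=0}^{n-1}g\circ T^j$ converges $\mu$-almost everywhere to a function whose integral is $\int g\,d\mu$.
\end{theorem}

\section{Proof of Theorem \ref{main}}

Throughout, $\Sigma$ is a multiplicative semigroup satisfying \eqref{growth}. We write $B_r(x)$ for the open arc of radius $r$ about $x$, and $e(x)=e^{2\pi ix}$. Functions on $\T$ are also viewed as periodic functions on $\R$.

We first show that every irrational point has neighborhoods of polynomially small measure.

\begin{lemma}\label{light}
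Let $\mu$ be a $\Sigma$-invariant probability measure, let $L\geq2$, and let $x$ be irrational. Then
\[
\mu\bigl(B_{L^{-n}}(x)\bigr)\leq L^{-\alpha n/3}\qquad\text{for infinitely many } n\in\N.
\]
\end{lemma}

\begin{proof}
Take $a/b$ from Theorem \ref{dirichlet} with $b$ large, and put $J=B_{2/b^2}(a/b)$. The arcs $T_qJ$ with $q\in\Sigma\cap[1,b/4]$ have radius at most $1/(2b)$, and their centers $qa/b$ are distinct multiples of $1/b$ in $\T$. So they are disjoint. Each of them satisfies $\mu(T_qJ)=\mu(T_q^{-1}T_qJ)\geq\mu(J)$. By \eqref{growth},
\[
\mu(J)\leq\frac{1}{\#(\Sigma\cap[1,b/4])}\leq Cb^{-\alpha},
\]
where $C$ depends only on $\Sigma$ and $\alpha$. Define $n$ by $L^{n-1}<b^2\leq L^n$. Then $B_{L^{-n}}(x)\subset J$ and $\mu(J)\leq CL^{-\alpha(n-1)/2}$, which is at most $L^{-\alpha n/3}$ once $b$ is large.
\end{proof}

The next lemma does not involve $\mu$. Its point is that $K$ does not depend on $L$.

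\begin{lemma}\label{few}
Let $\varphi:\T\to\R$ be smooth with $\int\varphi\,d\lambda=1$. There is $K\geq1$ such that for every integer $L\geq2$ one can find $N\in\N$ and $s_1,\dots,s_L\in\Sigma$ for which
\[
g(x)=\frac1L\sum_{j=1}^L\varphi(s_jx)
\]
has the following property. Whenever an interval of length $1/N$ is cut into $L$ equal parts, at most $K$ of the parts contain a point where $g\leq\frac14$.
\end{lemma}

\begin{proof}
Put $A=\sum_{k\in\Z}|\widehat\varphi(k)|$, and fix $\eta\in(0,\frac12]$ with $\eta\max|\varphi'|\leq\frac14$. We show that $K=16A^2/\eta$ works.

There are $u<v$ in $\Sigma$ with $v/u\leq1+\eta/L$, since otherwise we would have $\#(\Sigma\cap[1,M])=O(\log M)$. Choose $m\in\N$ with $(v/u)^m\geq L$, and let $N=u^m$. The geometric progression $u^m,u^{m-1}v,\dots,v^m$ lies in $\Sigma$ and runs from $N$ to at least $LN$. Let $s_j$ be its first term which is at least $jN$. Then
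\begin{equation}\label{progression}
j\leq \frac{s_j}{N}\leq j\,\frac vu\leq j+\eta\qquad(1\leq j\leq L).
\end{equation}

Parametrize a given interval of length $1/N$ as $y+t/N$ with $0\leq t\leq1$, and set
\[
h(t)=\frac1L\sum_{j=1}^L\varphi(s_jy+jt)
=1+\sum_{k\neq0}\widehat\varphi(k)\cdot\frac1L\sum_{j=1}^Le(ks_jy)\,e(kjt).
\]
For each $k\neq0$ the functions $e(kjt)$, $1\leq j\leq L$, are orthonormal in $L^2[0,1]$, so the inner average has norm $L^{-1/2}$. The triangle inequality gives
\begin{equation}\label{variance}
\int_0^1|h(t)-1|^2\,dt\leq\frac{A^2}{L}.
\end{equation}
Moreover, by \eqref{progression} and the choice of $\eta$,
\[
|h(t)-g(y+t/N)|\leq\frac14\qquad\text{and}\qquad|h'(t)|\leq\frac{L}{4\eta}.
\]
Suppose that $g(y+t_0/N)\leq\frac14$ for some $t_0$ in one of the $L$ equal parts of $[0,1]$. Then $h(t_0)\leq\frac12$, so $h\leq\frac34$ within distance $\eta/L$ of $t_0$. That part therefore contributes at least $\eta/(16L)$ to the integral in \eqref{variance}, and there can be at most $16A^2/\eta$ such parts.
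\end{proof}

We now play the two lemmas against each other.

\begin{lemma}\label{dom}
Every nonatomic $\Sigma$-invariant probability measure $\mu$ satisfies $\mu\geq\frac{\alpha}{36}\lambda$.
\end{lemma}

\begin{proof}
Put $\beta=\alpha/9$. It suffices to prove $\int\varphi\,d\mu\geq\beta/4$ for every smooth $\varphi\geq0$ with $\int\varphi\,d\lambda=1$. Take $K$ from Lemma \ref{few}, choose $L\in\Sigma$ with $L^\beta\geq2K$, and let $N$ and $g\geq0$ be given by that lemma.

A \emph{cell of level $n\geq0$} is an interval $\bigl[\frac{i}{NL^n},\frac{i+1}{NL^n}\bigr)\subset[0,1)$ with $i\in\Z$. It splits into $L$ cells of level $n+1$, its \emph{children}. Call $j\geq0$ a \emph{high time} for $x$ if $g(L^jx)>\frac14$. Multiplication by $L^j$ takes a cell of level $j$ to an interval of length $1/N$. So, by Lemma \ref{few}, at most $K$ children of that cell contain a point for which $j$ is not a high time.

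Let $E_n$ be the set of points with at most $\beta n$ high times in $\{0,\dots,n-1\}$. We count the cells of level $n$ which meet $E_n$. There are at most $2^n$ choices for the set of high times, and $N$ choices for the cell of level $0$. In passing from level $j$ to level $j+1$ there are then at most $L$ choices if $j$ is high, and at most $K$ if it is not. Hence the number of these cells is at most
\[
2^n\cdot N\cdot L^{\beta n}K^n\leq NL^{2\beta n}.
\]
Let $F_n$ be the union of those among them which have $\mu$-measure at most $L^{-3\beta n}$. Then $\mu(F_n)\leq NL^{-\beta n}$, which is summable. By the Borel--Cantelli lemma and the absence of atoms, $\mu$-almost every $x$ lies in only finitely many $F_n$ and is irrational.

Fix such an $x$. Its cell of level $n$ is contained in $B_{L^{-n}}(x)$, so by Lemma \ref{light} that cell has measure at most $L^{-3\beta n}$ for infinitely many $n$. For these $n$, if $x\in E_n$ then $x\in F_n$. Therefore $x\notin E_n$ for infinitely many $n$, and as $g\geq0$ this gives
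\[
\limsup_{n\to\infty}\frac1n\sum_{j=0}^{n-1}g(L^jx)\geq\frac\beta4.
\]
Theorem \ref{birkhoff}, applied to $T_L$, yields $\int g\,d\mu\geq\beta/4$. Finally, $\int g\,d\mu=\int\varphi\,d\mu$ because every $s_j$ lies in $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mu$ be an ergodic $\Sigma$-invariant probability measure. Suppose first that it has no atoms, and let $t\in[0,1]$ be the largest number with $\mu\geq t\lambda$. If $t<1$, then $(\mu-t\lambda)/(1-t)$ is a nonatomic $\Sigma$-invariant probability measure. By Lemma \ref{dom} it dominates a positive multiple of $\lambda$, contrary to the choice of $t$. So $t=1$ and $\mu=\lambda$.

Suppose now that $\mu$ has atoms, and let $S$ be the finite set of atoms of largest mass. For $q\in\Sigma$ we have $\mu(\{T_qx\})\geq\mu(\{x\})$, so $S\subset T_q^{-1}S$, and these two sets have equal measure. Thus $Y=\bigcup_{q\in\Sigma}T_q^{-1}S$ has measure $\mu(S)>0$. Since the maps commute and send $S$ into itself, $T_q^{-1}Y=Y$ for all $q\in\Sigma$. Ergodicity gives $\mu(S)=\mu(Y)=1$.
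\end{proof}

\section{Further Discussion}

Ergodicity entered only in the last sentence of the proof, so the argument also describes an arbitrary $\Sigma$-invariant probability measure. Its restriction to the irrationals is invariant, and has no atoms by Lemma \ref{light}. Hence the measure is a convex combination of $\lambda$ and a measure carried by $\Q/\Z$.

The full force of \eqref{growth} was used only in Lemma \ref{light}. Lemma \ref{few} needs just that $\Sigma$ contain distinct elements with ratio arbitrarily close to $1$, which is true of the semigroup generated by $2$ and $3$. For that semigroup, however, the disjoint arcs in Lemma \ref{light} give only $\mu(J)=O((\log b)^{-2})$. The count in Lemma \ref{dom} requires a negative power of $b$, so the method does not decide Furstenberg's problem.

\end{document}
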